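\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fH}{\mathfrak H}
\newcommand{\M}{\mathcal M_L}
\newcommand{\K}{\mathcal K_L}

\title[Commutators related to Schr\"odinger operators]{Endpoint estimates for commutators related to Schr\"odinger operators with arbitrary nonnegative potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger operator, commutator, Hardy space, Riesz transforms, $BMO$}

\begin{document}

\begin{abstract}
Let $L=-\Delta+V$ on $\R^d$. For $d\ge3$ and $V\in RH_{d/2}$, Ky found a subbilinear decomposition of commutators on $H^1_L\times BMO$. We prove such a decomposition for every nonnegative locally integrable potential, in every dimension. In the same generality, we show that the Riesz transforms $R_j=\partial_jL^{-1/2}$ characterize $H^1_L$, and we determine the $b\in BMO$ for which $[b,R_j]$ maps $H^1_L$ into $L^1$.

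For $V\in RH_{d/2}$ we also answer Ky's open question: if $b$ is merely measurable, a single commutator $[b,R_j]$ is bounded on $H^1_L$ if and only if $b\in BMO^{\log}_{L,\infty}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Coifman, Rochberg and Weiss \cite{CRW}, the commutator
$$[b,T](f)=bT(f)-T(bf)$$
of a Calder\'on--Zygmund operator with $b\in BMO$ is bounded on $L^p$, $1<p<\infty$. It need not map $H^1$ into $L^1$. Using the wavelet paraproducts of \cite{BGK}, Ky \cite{Ky13} showed that the obstruction is one bilinear operator, the same for all $T$.

Let $L=-\Delta+V$ with $V\ge0$, let $H^1_L$ be its Hardy space, and let $R_j=\partial_jL^{-1/2}$. For $d\ge3$ and $V\in RH_{d/2}$, the main theorem of \cite{Ky15} states that
\begin{equation}\label{dec}
|T(\fS(f,b))|-\fR(f,b)\le|[b,T](f)|\le\fR(f,b)+|T(\fS(f,b))|
\end{equation}
for a class of operators $T$ containing the $R_j$. Here $\fS$ and $\fR$ map $H^1_L\times BMO$ into $L^1$, and $\fS$ is bilinear and independent of $T$. The same paper proves that, if $b$ is known to lie in the space $BMO_{L,\infty}$ of \cite{BHS}, then all the $[b,R_j]$ are bounded on $H^1_L$ exactly when $b\in BMO^{\log}_{L,\infty}$.

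Recently, Bui, Duong and Ky \cite{BDK} extended the endpoint estimates to spaces of homogeneous type; see \cite{BDHK} for the Dirichlet half-space. The setting of \cite{BDK} still requires an admissible critical radius function. Its converse results assume a $BMO$ type condition on $b$, and use a family of operators which characterizes the Hardy space. This leaves two questions, of which the second is the open question of \cite{Ky15}.

\begin{question}\label{q1}
For which potentials is there a decomposition \eqref{dec}?
\end{question}

\begin{question}\label{q2}
For $V\in RH_{d/2}$, which functions $b$ make the commutators $[b,R_j]$ bounded on $H^1_L$?
\end{question}

Our answer to Question \ref{q1} is: \emph{all nonnegative $V\in L^1_{\rm loc}(\R^d)$, $d\ge1$} (Theorem \ref{thm:dec}). The proof in \cite{Ky15} reduces to $V=0$ through the critical radius and the inclusion $H^1\subset H^1_L$. Neither is available in general, so we construct $\fS$ from the functional calculus of $L$.

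To obtain necessary conditions from \eqref{dec}, one needs to know that the $R_j$ characterize $H^1_L$. This was proved for $V\in RH_{d/2}$ in \cite{DZ99}, for a class including all potentials on the line in \cite{DP}, and for $d\ge3$, $\Delta^{-1}V\in L^\infty$ in \cite{DZ14}. For general $V$, the boundedness of $R_j:H^1_L\to L^1$ is in \cite{HLMMY}. We prove the converse for every $V$ (Theorem \ref{thm:riesz}). The idea of passing to the classical $H^1$ by an $L^1$-bounded operator built from the perturbation formula is due to Dziuba\'nski and Zienkiewicz \cite{DZ14}. Our operator is different and need not be invertible. It plays the role of Goldberg's map $f\mapsto f-\varphi*f$ \cite{Go}.

Our answer to Question \ref{q2} is: \emph{exactly the functions in $BMO^{\log}_{L,\infty}$} (Theorem \ref{thm:hardy}). Only measurability of $b$ is assumed, one index $j$ suffices, and the target may be enlarged to $L^1$. Likewise, $BMO_{L,\infty}$ is the exact class for the weak endpoint and $L^p$ estimates (Theorem \ref{thm:weak}). Testing on separated cubes and using local oscillations are ideas from \cite{LOR,Hy}. Since our test functions must have mean zero, we use three cubes in place of two.

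We do not remove both hypotheses at once: for general $V$ the symbol is in $BMO$, and for general symbols $V\in RH_{d/2}$.

Section 2 collects the known results that we use, and Section 3 states the theorems. Section 4 gives examples of operators to which they apply. The theorems are derived in Section 5 from key lemmas, which are proved in Section 6. Section 7 treats strong type $(H^1_L,L^1)$ for general $V$.

Constants $C$ may depend on $d$, $V$ and $T$, but not on functions or balls. We write $\|\cdot\|_p$ for the $L^p(\R^d)$ norm, $b_B$ for the mean of $b$ on $B$, and $MO(b,B)$ for the mean of $|b-b_B|$ on $B$. Unless otherwise stated, $B=B(x_0,r)$.

\section{Preliminaries and notation}

\subsection{General potentials}
Let $d\ge1$ and $0\le V\in L^1_{\rm loc}$, $V\neq0$. The operator $L$ is defined by its quadratic form. It is injective, and $\|\nabla u\|_2\le\|L^{1/2}u\|_2$. Put $T_t=e^{-tL}$, $P_t=e^{-t\sqrt L}$ and $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. We have the standard bounds
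\begin{equation}\label{gauss}
0\le T_t(x,y)\le p_t(x-y),\qquad |t\partial_tT_t(x,y)|\le Ct^{-d/2}e^{-c|x-y|^2/t}.
\end{equation}
For $f\in L^1$ and $\mu_s=VT_sf$, the perturbation formula reads
\begin{gather}
T_tf=p_t*f-\int_0^tp_{t-s}*\mu_s\,ds,\label{duh}\\
\int_0^t\|\mu_s\|_1\,ds\le\int|f|\,(1-T_t1)\,dx\le\|f\|_1.\label{mass}
\end{gather}
These hold for all our potentials. Indeed, from almost every starting point, $V$ is almost surely locally integrable along the Brownian path $X$. Hence
$1-e^{-\int_0^tV(X_u)du}=\int_0^tV(X_s)e^{-\int_0^sV(X_u)du}ds$, and the Feynman--Kac formula gives \eqref{duh}. Integrating \eqref{duh} for $|f|$ gives \eqref{mass}.

Let $\M f=\sup_t|T_tf|$ and $\M^Pf=\sup_t|P_tf|$. The space $H^1_L$ consists of the $f\in L^1$ with $\|f\|_{H^1_L}=\|\M f\|_1<\infty$. An \emph{$L$-atom} related to $B$ is a function $a=Lv$, with $a,v$ supported in $B$, such that
$$\|a\|_2\le|B|^{-1/2},\qquad\|v\|_2\le r^2|B|^{-1/2}.$$

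\begin{theorem}[{\cite[Theorem 8.2]{HLMMY}}]\label{hlmmy}
For $f\in L^1$,
$$\|f\|_{H^1_L}\approx\|\M^Pf\|_1\approx\inf\Big\{\sum|\lambda_i|:f=\sum\lambda_ia_i,\ a_i\ L\text{-atoms}\Big\}.$$
\end{theorem}

In \cite{HLMMY} the spaces are completions of subspaces of $L^2$. This makes no difference. If $f,\M f\in L^1$, then $T_\varepsilon f\in L^2$, and $\M(T_\varepsilon f-f)$ is at most $2\M f$ and tends to $0$ in measure, hence in $L^1$. The same applies to $P_t$.

\begin{lemma}\label{crit}
Let $g\in L^{3/2}$ and $w\in L^1$ be supported in $B$, with $T_sg=LT_sw$ for all $s>0$. Then
$\|g\|_{H^1_L}\le C(|B|^{1/3}\|g\|_{3/2}+r^{-2}\|w\|_1)$.
\end{lemma}

\begin{proof}
On $2B$, use the $L^{3/2}$ maximal theorem. Outside $2B$, \eqref{gauss} gives $\M g(x)\le C\|w\|_1|x-x_0|^{-d-2}$.
\end{proof}

Let $\psi$ be even, with $\widehat\psi$ integrable and supported in $[-1,1]$. By finite propagation speed \cite{Si,HLMMY}, $\psi(t\sqrt L)$ enlarges supports by at most $t$. For any even Schwartz function $\psi$, the bound $\|(1+t^2L)^{-d}\|_{1\to2}\le Ct^{-d/2}$ and the spectral theorem give
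\begin{equation}\label{ker}
|\psi(t\sqrt L)(x,y)|\le Ct^{-d},\qquad\|\nabla\psi(t\sqrt L)\|_{1\to2}\le Ct^{-1-d/2}.
\end{equation}
Fix an even Schwartz function $\varphi\ge0$ with $\varphi(0)=1$ and $\operatorname{supp}\widehat\varphi\subset[-1,1]$. With $\widetilde\varphi(s)=(1-\varphi(s))/s^2$, set
$$A_t=\varphi(t\sqrt L),\qquad D_t=t^2LA_t,\qquad\widetilde A_t=\widetilde\varphi(t\sqrt L).$$
These operators are uniformly bounded on $L^2$ and enlarge supports by at most $t$. Also $I-A_t=t^2L\widetilde A_t$.

For $f\in L^1$ we put
$$R_jf=\lim_{\varepsilon\to0}\frac1{\sqrt\pi}\int_\varepsilon^{1/\varepsilon}\partial_jT_uf\,\frac{du}{\sqrt u}.$$
The limit exists almost everywhere, by Lemma \ref{transfer} below. We write $R_j^0$ and $P_t^0$ for the classical operators. If $F$ and the pointwise transform $R_j^0F$ are both in $L^1$, then the truncated singular integrals converge in $L^1$ \cite{CC}, so $R_j^0F$ is also the distributional transform. Thus, by \cite{FS},
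\begin{equation}\label{fs}
\big\|\sup_t|P_t^0F|\big\|_1\approx\|F\|_1+\sum_j\|R_j^0F\|_1\qquad(F\in L^1).
\end{equation}

\subsection{Reverse H\"older potentials}
Let $d\ge3$ and $V\in RH_{d/2}$, that is, $((V^{d/2})_B)^{2/d}\le CV_B$ for all balls. Put $\rho(x)=\sup\{r:r^{2-d}\int_{B(x,r)}V\le1\}$. The measure $V\,dx$ is doubling. By \cite[Lemmas 1.2 and 1.4]{Sh}, there are $\delta\in(0,1)$, $\kappa>1$ and $k_0\ge1$ such that
\begin{gather}
r^{2-d}\int_{B(x,r)}V\le C(r/\rho(x))^\delta\qquad(r\le\rho(x)),\label{shen1}\\
\rho(y)\ge\kappa^{-1}\rho(x)\big(1+|x-y|/\rho(x)\big)^{-k_0}.\label{shen2}
\end{gather}
As in \cite{BHS}, define
\begin{align*}
\|b\|_{BMO_{L,\theta}}&=\sup_B\frac{MO(b,B)}{(1+r/\rho(x_0))^\theta},\\
\|b\|_{BMO^{\log}_{L,\theta}}&=\sup_B\frac{\log(e+\rho(x_0)/r)\,MO(b,B)}{(1+r/\rho(x_0))^\theta}.
\end{align*}
The index $\theta=\infty$ denotes the union over $\theta\ge0$.

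By a \emph{$\rho$-atom} we mean an $(H^1_L,d/2)$-atom of \cite{DZ99,Ky15}. It is supported in a ball $B$ with $r\le\mathcal C_L\rho(x_0)$, satisfies $\|a\|_{d/2}\le|B|^{2/d-1}$, and has integral zero if $r\le\rho(x_0)/\mathcal C_L$; here $\mathcal C_L>1$ is a fixed constant. These atoms also give an atomic decomposition of $H^1_L$, and $H^1\subset H^1_L$ continuously \cite{DZ99}.

\begin{theorem}\label{known}
Let $d\ge3$, $V\in RH_{d/2}$ and $0\le\theta<\infty$.

i) \cite[Lemma 5.7]{Ky15} For every $\rho$-atom $a$ related to $B$, we have $\|(b-b_B)R_ja\|_1\le C_\theta\|b\|_{BMO_{L,\theta}}$.

ii) \cite[Theorem 3.4]{Ky15} $\|[b,R_j]\|_{H^1_L\to H^1_L}\le C_\theta\|b\|_{BMO^{\log}_{L,\theta}}$.

iii) \cite[Theorem 1]{BHS} If $b\in BMO_{L,\theta}$, then $[b,R_j]$ is bounded on $L^p$ for $1<p\le d$.
\end{theorem}

\section{Statement of the results}

For $T(\fS(f,b))$ to make sense, $T$ has to act on $L^1$. We therefore consider sublinear operators $T$ on $L^1$ such that $Tf_n\to0$ locally in measure whenever $\|f_n\|_1\to0$. Every sublinear operator of weak type $(1,1)$ qualifies. We say that such a $T$ belongs to $\K$ if
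\begin{equation}\label{class}
\|Ta\|_1\le C,\qquad\|(b-b_B)Ta\|_1\le C\|b\|_{BMO}
\end{equation}
for all $b\in BMO$ and all $L$-atoms $a$ related to $B$. This is the condition of \cite{Ky15}, with $L$-atoms replacing the atoms defined through $\rho$. Since $|T(\sum f_i)|\le\sum|Tf_i|$ for series converging in $L^1$, each $T\in\K$ is bounded from $H^1_L$ into $L^1$.

For $f,h\in L^1$, the function $z\mapsto|T(zf-h)(x)|$ is Lipschitz on $\mathbb Q+i\mathbb Q$ for almost every $x$, and so extends to $\mathbb C$. This defines
$|[b,T](f)(x)|=|T(b(x)f-bf)(x)|$ whenever $f,bf\in L^1$.

\subsection{Two theorems for general potentials}

\begin{theorem}\label{thm:dec}
Let $d\ge1$ and $0\le V\in L^1_{\rm loc}$. There is a bounded bilinear operator $\fS:H^1_L\times BMO\to L^1$ with the following property. For each $T\in\K$ there is a bounded subbilinear operator $\fR:H^1_L\times BMO\to L^1$ such that \eqref{dec} holds. If $T$ is linear, then
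$$[b,T](f)=\fR(f,b)+T(\fS(f,b))$$
with a bounded bilinear $\fR$. If $T$ is of weak type $(1,1)$, then $[b,T]$ is bounded from $H^1_L$ into $L^{1,\infty}$.
\end{theorem}

When $bf\notin L^1$, the commutator is understood as the unique extension to $H^1_L$ which is continuous for local convergence in measure. Its existence is part of the theorem.

\begin{theorem}\label{thm:riesz}
Let $d\ge1$ and $0\le V\in L^1_{\rm loc}$. A function $f\in L^1$ belongs to $H^1_L$ if and only if $R_1f,\dots,R_df\in L^1$. Moreover,
$$\|f\|_{H^1_L}\approx\|f\|_1+\sum_{j=1}^d\|R_jf\|_1.$$
\end{theorem}

\subsection{Estimates for measurable symbols}
For a measurable $b:\R^d\to\mathbb C$, boundedness of $[b,R_j]$ means that the relevant inequality holds for all bounded, compactly supported $f$ with $bf\in L^1$.

\begin{theorem}\label{thm:hardy}
Let $d\ge3$ and $V\in RH_{d/2}$. Let $b$ be measurable, and fix $j$. The following are equivalent:

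i) $[b,R_j]$ is bounded on $H^1_L$;

ii) $[b,R_j]$ is bounded from $H^1_L$ into $L^1$;

iii) $b\in L^1_{\rm loc}$ and
$\|b\|_*:=\sup_{B:\,r\le\rho(x_0)}\log(e+\rho(x_0)/r)\,MO(b,B)<\infty$;

iv) $b\in BMO^{\log}_{L,\infty}$.

\noindent In that case,
$$\|[b,R_j]\|_{H^1_L\to H^1_L}\approx\|[b,R_j]\|_{H^1_L\to L^1}\approx\|b\|_*\approx\|b\|_{BMO^{\log}_{L,k_0+1}}.$$
\end{theorem}

In contrast with \cite{Ky15,BDK}, no norm of $b$ is added to the operator norm.

\begin{theorem}\label{thm:weak}
Under the same assumptions, and for $1<p\le d$, the following are equivalent:

i) $[b,R_j]$ is bounded from $H^1_L$ into $L^{1,\infty}$;

ii) $[b,R_j]$ is bounded on $L^p$;

iii) $b\in BMO_{L,\infty}$.
\end{theorem}

\section{Some operators in the class $\K$}

\begin{proposition}\label{examples}
For every potential, $\M$, $\M^P$ and $R_j$ belong to $\K$.
\end{proposition}

\begin{proof}
These operators are bounded on $L^2$ and of weak type $(1,1)$. For $R_j$ the weak type is known \cite{Si,DOY}, and also follows from Lemma \ref{transfer}. Since $\|b-b_B\|_{L^2(2^kB)}\le Ck|2^kB|^{1/2}\|b\|_{BMO}$, it suffices to show that, for an $L$-atom $a=Lv$,
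$$\|Ta\|_{L^2((2^kB)^c)}\le C4^{-k}|2^kB|^{-1/2},\qquad k\ge1.$$
For the maximal operators, use $\M^Pa\le\M a\le Cr^2|x-x_0|^{-d-2}$ outside $2B$. Next, $R_ja$ is a constant multiple of $\int_0^\infty\partial_jA_ta\,dt$, and only $t\ge2^{k-1}r$ contributes outside $2^kB$. By \eqref{ker},
$$\|\partial_jA_ta\|_2=t^{-2}\|\partial_jD_tv\|_2\le Cr^2t^{-3-d/2}.$$
Integration in $t$ gives the estimate.
\end{proof}

\section{Proof of the main results}

The four lemmas stated here are proved in Section 6. The first three hold for all potentials.

\subsection{Proof of Theorems \ref{thm:dec} and \ref{thm:riesz}}
With $c_\varphi^{-1}=\int_0^\infty s^3\varphi(s)^3ds$, define
$$\fS(f,b)=-c_\varphi\int_0^\infty A_t[b,D_t]A_tD_tf\,\frac{dt}t,\qquad
\fH f=f-\int_0^\infty p_s*(VT_sf)\,ds.$$
By \eqref{mass}, $\|\fH f\|_1\le2\|f\|_1$.

\begin{lemma}\label{para}
The operator $\fS$ is bounded from $H^1_L\times BMO$ into $L^1$. For every $L$-atom $a$ related to $B$,
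$$\|(b-b_B)a+\fS(a,b)\|_{H^1_L}\le C\|b\|_{BMO}.$$
\end{lemma}

\begin{lemma}\label{transfer}
For $f\in L^1$ the limit defining $R_jf$ exists almost everywhere, and
$$\big\|\sup_t|P_tf-P_t^0\fH f|\big\|_1+\|R_jf-R_j^0\fH f\|_1\le C\|f\|_1,$$
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
Let $f\in H^1_L$ with $bf\in L^1$, and put
$$\fR(f,b)(x)=\big|T\big(b(x)f-bf-\fS(f,b)\big)(x)\big|.$$
This is subbilinear, and \eqref{dec} follows from the sublinearity of $T$. To estimate it, write $f=\sum\lambda_ia_i$ with $L$-atoms related to balls $B_i$ and $\sum|\lambda_i|\le C\|f\|_{H^1_L}$. Let $U=\sum\lambda_i(b-b_{B_i})a_i\in L^1$. We claim that
\begin{equation}\label{claim}
\int|T(b(x)f-bf+U)(x)|\,dx\le C\|b\|_{BMO}\|f\|_{H^1_L}.
\end{equation}
If $b$ is bounded, then $zf-bf+U=\sum\lambda_i(z-b_{B_i})a_i$ in $L^1$ for each $z\in\mathbb C$. So the integrand is at most $\sum|\lambda_i||b-b_{B_i}||Ta_i|$, and \eqref{class} applies.

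In general, let $b^n=b\min(1,n/|b|)$, and let $U^n$ be the corresponding sum. Then $\|b^n\|_{BMO}\le2\|b\|_{BMO}$. By dominated convergence, $b^nf\to bf$ and $U^n\to U$ in $L^1$. The integrands in \eqref{claim} therefore converge locally in measure, and Fatou's lemma proves the claim.

Lemma \ref{para} gives $\|U+\fS(f,b)\|_{H^1_L}\le C\|b\|_{BMO}\|f\|_{H^1_L}$. As $T$ maps $H^1_L$ into $L^1$, we obtain
$$\|\fR(f,b)\|_1\le C\|b\|_{BMO}\|f\|_{H^1_L}.$$
Finite sums of atoms are dense in $H^1_L$, and satisfy $bf\in L^1$ for every $b\in BMO$. By sublinearity, $\fR(\cdot,b)$ extends continuously to $H^1_L$ with values in $L^1$. By \eqref{dec}, the commutator extends continuously for local convergence in measure. The inequalities pass to the limit, and they imply the weak type assertion. For linear $T$, omit the absolute value in the definition of $\fR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riesz}]
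We have $\|f\|_1\le\|f\|_{H^1_L}$. Theorem \ref{hlmmy}, Lemma \ref{transfer} and \eqref{fs} give
\begin{align*}
\|f\|_{H^1_L}&\approx\|f\|_1+\big\|\sup_t|P_t^0\fH f|\big\|_1\\
&\approx\|f\|_1+\sum_j\|R_j^0\fH f\|_1\approx\|f\|_1+\sum_j\|R_jf\|_1,
\end{align*}
where infinite values are allowed.
\end{proof}

\subsection{Proof of Theorems \ref{thm:hardy} and \ref{thm:weak}}
For $g\in L^1$ supported in $B$, put
$$J_B(g)=\int_{r^2}^\infty\Big|\int g\,T_t1\,dx\Big|\frac{dt}t.$$
This quantity measures the cancellation that $H^1_L$ requires of $g$, and one Riesz transform controls it.

\begin{lemma}\label{local}
Let $g\in L^1$ be supported in $B$, and fix $j$. Then
$$\|g\|_{H^1_L}\le C\big(|B|^{1/3}\|g\|_{3/2}+J_B(g)\big),\qquad J_B(g)\le C\big(\|g\|_1+\|R_jg\|_1\big).$$
\end{lemma}

In the rest of this section, $d\ge3$ and $V\in RH_{d/2}$. By doubling and \eqref{shen1}, $p_s*V(y)\le Cs^{-1}(\sqrt s/\rho(y))^\delta$ for $s\le\rho(y)^2$. Since $1-T_t1\le\min(1,\int_0^tp_s*V\,ds)$, it follows that
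\begin{equation}\label{surv}
0\le1-T_t1(y)\le C(\sqrt t/\rho(y))^\delta\qquad(t>0).
\end{equation}

\begin{lemma}\label{cubes}
i) Let $0<\varepsilon\le1$ and $b\in L^1_{\rm loc}$. If $MO(b,B)\le N$ whenever $r\le\varepsilon\rho(x_0)$, then $\|b\|_{BMO_{L,k_0+1}}\le C_\varepsilon N$.

ii) Let $b$ be measurable. Suppose that
\begin{equation}\label{test}
|\{|[b,R_j](f)|>sN\}|\le|B|/s\qquad(s\ge1)
\end{equation}
for all balls $B$ and all $f$ with $|f|\le\chi_B$, $\int f=0$ and $bf\in L^\infty$. Then $b\in L^1_{\rm loc}$ and $\|b\|_{BMO_{L,k_0+1}}\le CN$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
The functions in \eqref{test} satisfy $\|f\|_{H^1_L}\le C|B|$ and $\|f\|_p^p\le|B|$. So each of i) and ii) implies \eqref{test}, with $N$ a constant multiple of the operator norm. Lemma \ref{cubes} then gives iii).

The converses are known. Theorem \ref{known} gives ii). For i), see \cite{LSW}, or repeat the proof of \eqref{claim} with $\rho$-atoms and Theorem \ref{known} i), and apply the weak type $(1,1)$ of $R_j$ to $U$.
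\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
Clearly iv) implies iii), and i) implies ii). If iii) holds, Lemma \ref{cubes} i) controls the balls with $r>\rho(x_0)$, so $\|b\|_{BMO^{\log}_{L,k_0+1}}\le C\|b\|_*$. This gives iv), and Theorem \ref{known} ii) gives i).

It remains to assume ii), with operator norm $N$, and to prove $\|b\|_*\le CN$. By Lemma \ref{cubes} ii), $b\in L^1_{\rm loc}$ and $\|b\|_{BMO_{L,k_0+1}}\le CN$. Let $r\le\rho(x_0)$, and set
$$h=\overline{\operatorname{sign}(b-b_B)},\qquad a=\frac{(h-h_B)\chi_B}{2|B|},\qquad g=(b-b_B)a.$$
Then $a$ is a $\rho$-atom, $\int g=\frac12MO(b,B)$ and $\|g\|_1\le MO(b,B)\le CN$. Since
\begin{equation}\label{split}
R_j((b-b_B)a)=(b-b_B)R_ja-[b,R_j](a),
\end{equation}
Theorem \ref{known} i) gives $\|R_jg\|_1\le CN$. Hence $J_B(g)\le CN$ by Lemma \ref{local}. On the other hand, \eqref{surv} and \eqref{shen2} give
$$\tfrac12MO(b,B)\le\Big|\int g\,T_t1\Big|+CN(\sqrt t/\rho(x_0))^\delta.$$
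Integrating against $dt/t$ over $(r^2,\rho(x_0)^2)$, we get $\log(\rho(x_0)/r)\,MO(b,B)\le CN$. Thus $\|b\|_*\le CN$.
\end{proof}

\section{Proof of the key lemmas}

\begin{proof}[\bf Proof of Lemma \ref{para}]
Assume $\|b\|_{BMO}=1$, and put $\Theta_t=A_t[b,D_t]A_t$.

\emph{Step 1: a Carleson measure.} In the spirit of Wilson's intrinsic square function \cite{Wi}, let $\gamma(y,t)$ be the supremum of $|\int bh|$ over all $h\in W^{1,2}(\R^d)$ supported in $\overline{B(y,2t)}$ with $\int h=0$ and $\|\nabla h\|_2\le t^{-1-d/2}$. Such $h$ satisfy $\|h\|_2\le Ct^{-d/2}$, so $\gamma\le C$. We claim that, for every ball,
\begin{equation}\label{carl}
\int_0^r\int_B\gamma(y,t)^2\,\frac{dy\,dt}t\le C|B|.
\end{equation}
In this region we may replace $b$ by $u=(b-b_B)\chi_{3B}$. Write
$$u=p_{t^2}*u-t\operatorname{div}G_t,\qquad G_t=t^{-1}\nabla\int_0^{t^2}p_s*u\,ds.$$
Poincar\'e's inequality for the first term, and integration by parts for the second, give
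$$\gamma(y,t)^2\le Ct^{-d}\int_{B(y,2t)}\big(|t\nabla p_{t^2}*u|^2+|G_t|^2\big).$$
The two Fourier multipliers have moduli $se^{-s^2}$ and $(1-e^{-s^2})/s$, where $s=t|\xi|$. Both lie in $L^2(ds/s)$. By Plancherel's theorem, the left side of \eqref{carl} is at most $C\|u\|_2^2\le C|B|$.

The kernel of $\Theta_t$ is $\int b(z)h_{x,y}(z)\,dz$, where
$$h_{x,y}(z)=A_t(x,z)\,(D_tA_t)(z,y)-(A_tD_t)(x,z)\,A_t(z,y).$$
For almost all $(x,y)$ this function has integral zero, because $A_t$ and $D_t$ commute. It is supported in $\overline{B(y,2t)}$, and vanishes if $|x-y|>3t$. By \eqref{ker} and the symmetry of the kernels, $\|\nabla h_{x,y}\|_2\le Ct^{-d}t^{-1-d/2}$. Therefore
\begin{equation}\label{theta}
|\Theta_t(x,y)|\le Ct^{-d}\gamma(y,t)\chi_{\{|x-y|\le3t\}}.
\end{equation}
In particular, $\Theta_t$ is uniformly bounded on $L^1$.

\emph{Step 2: boundedness of $\fS$.} Let $a=Lv$ be an $L$-atom related to $B$. The function $Z=\int_0^r|\Theta_tD_ta|\,dt/t$ is supported in $5B$. For $h\in L^2$, \eqref{theta} and the Cauchy--Schwarz inequality give
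$$\int Z|h|\le C\Big(\int_0^\infty\|D_ta\|_2^2\frac{dt}t\Big)^{1/2}\Big(\iint\big(|h|_{B(y,3t)}\big)^2\gamma(y,t)^2\frac{dy\,dt}t\Big)^{1/2}.$$
By the spectral theorem, \eqref{carl} and Carleson's embedding theorem, this is at most $C\|a\|_2\|h\|_2$. Thus
\begin{equation}\label{Z}
\|Z\|_2\le C|B|^{-1/2}.
\end{equation}
For $t>r$, we have $\|D_ta\|_1=t^{-2}\|(t^2L)^2A_tv\|_1\le C(r/t)^2$. Hence $\int_0^\infty\|\Theta_tD_ta\|_1\,dt/t\le C$. Each $\Theta_tD_t$ is continuous on $L^1$, so we may sum over an atomic decomposition. This gives
$$\int_0^\infty\|\Theta_tD_tf\|_1\frac{dt}t\le C\|f\|_{H^1_L}.$$

\emph{Step 3: the estimate in $H^1_L$.} Put $\beta=b-b_B$ and $F_t=A_tD_ta$. Since $L$ is injective, $a=c_\varphi\int_0^\infty D_tF_t\,dt/t$ in $L^2$. Consequently $\beta a+\fS(a,b)=c_\varphi\int_0^\infty g_t\,dt/t$, where
$$g_t=\beta D_tF_t-\Theta_tD_ta=(I-A_t)(\beta D_tF_t)+A_tD_t(\beta F_t).$$
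The second expression shows that $g_t=Lw_t$, with
$$w_t=t^2\big(\widetilde A_t(\beta D_tF_t)+A_t^2(\beta F_t)\big).$$
Both $g_t$ and $w_t$ are supported in $B(x_0,r+4t)$.

For $t>r$, \eqref{ker} and $a=Lv$ give $|F_t|+|D_tF_t|\le C(r/t)^2t^{-d}$. Hence
$$\|g_t\|_2+t^{-2}\|w_t\|_2\le C(r/t)^2\log(et/r)\,t^{-d/2}.$$
By Lemma \ref{crit}, $\int_r^\infty\|g_t\|_{H^1_L}\,dt/t\le C$.

For $t\le r$, \eqref{ker} gives $|F_t(x)|^2+|D_tF_t(x)|^2\le Ct^{-d}\int_{B(x,3t)}|a|^2$. For $y\in B$, the mean of $|\beta|^2$ on $B(y,3t)$ is at most $C\log^2(er/t)$. By Fubini's theorem,
$$\|w_t\|_2\le Ct^2\log(er/t)|B|^{-1/2}.$$
So $w=\int_0^rw_t\,dt/t$ is supported in $5B$, and $\|w\|_1\le Cr^2$. The first expression for $g_t$, together with \eqref{Z}, shows that $g=\lim_{\varepsilon\to0}\int_\varepsilon^rg_t\,dt/t$ exists in $L^{3/2}(5B)$, with
$$\|g\|_{3/2}\le C\|\beta\|_{L^6(5B)}\|a\|_2+\|Z\|_{3/2}\le C|B|^{-1/3}.$$
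Passing to the limit gives $T_sg=LT_sw$. Lemma \ref{crit} yields $\|g\|_{H^1_L}\le C$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{transfer}]
Let $\mu_s=VT_sf$. By \eqref{duh} and the definition of $\fH$,
\begin{equation}\label{key}
T_uf-p_u*\fH f=\int_0^\infty q_{u,s}*\mu_s\,ds,\qquad q_{u,s}=p_{u+s}-\chi_{\{s<u\}}p_{u-s}.
\end{equation}
The kernels $q_{u,s}$ do not involve $V$, and they satisfy
\begin{equation}\label{q}
\begin{aligned}
&0\le q_{u,s}\le2^{d/2}p_{2s}\quad(u\le s),&&\|q_{u,s}\|_1\le Cs/u\quad(u>s),\\
&\|\nabla q_{u,s}\|_1\le C|u-s|^{-1/2}\quad(u\le2s),\quad&&\|\nabla q_{u,s}\|_1\le Csu^{-3/2}\quad(u>2s).
\end{aligned}
\end{equation}
For $u>2s$ these follow from $q_{u,s}=\int_{u-s}^{u+s}\partial_\tau p_\tau\,d\tau$. In the other cases, estimate the two terms separately.

We have $P_t=\int_0^\infty\eta_t(u)T_u\,du$, where $\eta_t(u)=(4\pi)^{-1/2}tu^{-3/2}e^{-t^2/4u}$. This density has integral $1$ and is at most $C/u$. Hence
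$$\sup_t|P_tf-P_t^0\fH f|\le\int_0^\infty k_s*|\mu_s|\,ds,\qquad k_s=2^{d/2}p_{2s}+C\int_s^\infty|q_{u,s}|\frac{du}u.$$
By \eqref{q}, $\|k_s\|_1\le C$. The first estimate now follows from \eqref{mass}.

Next, \eqref{q} gives $\int_0^\infty\|\nabla q_{u,s}\|_1u^{-1/2}du\le C$ for every $s$. Thus
$$\int_0^\infty\|\partial_j(T_uf-p_u*\fH f)\|_1\frac{du}{\sqrt u}\le C\|f\|_1.$$
The smooth truncations of $R_j^0\fH f$ converge almost everywhere. So those of $R_jf$ do too, and the second estimate follows.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{local}]
Assume $x_0=0$ and $\|g\|_1=1$, and let $\mu_s=VT_sg$. Put $I=\int_{r^2}^\infty\|T_tg\|_1\,dt/t$. Since $\int g\,T_t1=\int T_tg$, we have $J_B(g)\le I$.

The function $\sup_{u\le4r^2}|T_ug|$ has $L^1$ norm at most $C|B|^{1/3}\|g\|_{3/2}$, by the maximal theorem on $2B$ and \eqref{gauss} outside. For $2t\le u\le4t$, we have $|T_ug|\le Cp_{3t}*|T_tg|$. Summing over $t=2^kr^2$, $k\ge1$, and using that $\|T_tg\|_1$ decreases, we get
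$$\|g\|_{H^1_L}\le C(|B|^{1/3}\|g\|_{3/2}+I).$$
It therefore suffices to prove
\begin{equation}\label{goal}
I\le C(1+J_B(g)),\qquad I\le C(1+\|R_jg\|_1).
\end{equation}

Let $\Lambda\ge2$ be a large number; constants written $C$ will not depend on it. For $k\ge0$, put $r_k=\Lambda^kr$, $g_k=T_{r_k^2}g$, and
$$n_k=\|g_k\|_1,\qquad m_k=\frac1{r_k}\int|x||g_k|\,dx,\qquad\nu_k=\int_{r_k^2}^{r_{k+1}^2}\|\mu_s\|_1ds.$$
Let $\Sigma_K=\sum_{k=0}^Kn_k$. Then $\sum\nu_k\le1$ and $I\le2\log\Lambda\,\sup_K\Sigma_K$. By \eqref{gauss}, $m_0\le C$ and $m_{k+1}\le m_k/\Lambda+Cn_k$. Hence
\begin{equation}\label{mom}
\sum_{k=0}^Km_k\le C(1+\Sigma_K).
\end{equation}
Apply \eqref{duh} to $g_k$ with time $\tau=r_{k+1}^2-r_k^2$, and use $\|p_\tau(\cdot-y)-p_\tau\|_1\le C|y|/\sqrt\tau$. This gives $n_{k+1}\le|\int g_k|+Cm_k/\Lambda+\nu_k$. Therefore
\begin{equation}\label{abs}
\Sigma_K\le C+\frac C\Lambda\Sigma_K+\sum_{k=0}^K\Big|\int g_k\Big|.
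\end{equation}
For $r_k^2\le t\le r_{k+1}^2$, \eqref{duh} gives $|\int g_k|\le|\int T_tg|+\nu_k$. So the last sum is at most $J_B(g)+1$. Taking $\Lambda$ large proves the first inequality in \eqref{goal}.

For the second, assume $R_jg\in L^1$. Then $R_j^0\fH g\in L^1$ by Lemma \ref{transfer}. Choose an odd $\psi\in C_c^\infty$ such that $\zeta=-R_j^0\psi$ satisfies $\zeta(0)=1$. The function $\zeta$ is bounded, Lipschitz and square integrable. With $\zeta_k=\zeta(\cdot/r_{k+1})$, we have
\begin{equation}\label{zeta}
\Big|\int g_k\Big|\le\Big|\int g_k\zeta_k\Big|+\frac C\Lambda m_k.
\end{equation}
Let $\Psi=p_{\Lambda^{-2}}*\psi$. By \eqref{key},
$$\int g_k\zeta_k=\int(R_j^0\fH g)(x)\Psi(x/r_{k+1})\,dx+\int_0^\infty\!\!\int\mu_s\,(q_{r_k^2,s}*\zeta_k)\,dx\,ds.$$
Since $\Psi$ is an odd Schwartz function, $\sum_k|\Psi(x/r_{k+1})|\le C_\Lambda$. Using \eqref{q}, and the Cauchy--Schwarz inequality when $s\ge r_k^2$, we also have
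$$\|q_{r_k^2,s}*\zeta_k\|_\infty\le C_\Lambda\min\{s/r_k^2,(r_k^2/s)^{d/4}\}.$$
The sum of these bounds over $k$ is bounded uniformly in $s$. Thus $\sum_k|\int g_k\zeta_k|\le C_\Lambda(1+\|R_jg\|_1)$. Inserting this, \eqref{zeta} and \eqref{mom} into \eqref{abs}, we obtain
$$\Sigma_K\le C_\Lambda(1+\|R_jg\|_1)+C\Lambda^{-1}\Sigma_K.$$
A large $\Lambda$ proves the second inequality in \eqref{goal}.
\end{proof}

For Lemma \ref{cubes}, we need $R_j$ to be close to $R_j^0$ below the critical scale.

\begin{lemma}\label{close}
Let $d\ge3$, $V\in RH_{d/2}$ and $r\le\rho(x_0)$. If $f\in L^1$ is supported in $B$, then
$$\|R_jf-R_j^0f\|_{L^1(B)}\le C(r/\rho(x_0))^\delta\|f\|_1.$$
\end{lemma}

\begin{proof}
By \eqref{duh}, the left side is at most
$$C\int_0^\infty\|\mu_s\|_1\int_0^\infty\min\{1,(r/\sqrt\tau)^d\}\frac{d\tau}{\sqrt{\tau(\tau+s)}}\,ds.$$
For $0<\alpha\le1$, the inequality $\tau+s\ge\tau^{1-\alpha}s^\alpha$ bounds the inner integral by $C_\alpha(r/\sqrt s)^\alpha$. By \eqref{mass}, \eqref{surv} and \eqref{shen2},
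$\int_0^t\|\mu_s\|_1ds\le C(\sqrt t/\rho(x_0))^\delta\|f\|_1$.
Now sum over $\sqrt s\approx2^kr$, $k\in\mathbb Z$, taking $\alpha=\delta/2$ for $k<0$ and $\alpha=1$ for $k\ge0$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{cubes}]
i) Given $B$, let $s=\frac\varepsilon{2\kappa}\rho(x_0)(1+r/\rho(x_0))^{-k_0}$. If $r\le s$, the hypothesis applies to $B$. Otherwise, by \eqref{shen2}, it applies to $B(y,s)$ and $B(y,2s)$ for every $y\in B$. Moving from $x_0$ to $y$ in steps of length at most $s$ gives $|b_{B(y,s)}-b_{B(x_0,s)}|\le CNr/s$. Cover $B$ by $C(r/s)^d$ such balls. We obtain
$$MO(b,B)\le CNr/s\le C_\varepsilon N(1+r/\rho(x_0))^{k_0+1}.$$

ii) Let $\lambda=2^{-d-3}$. For a cube $Q$, let $\omega(Q)$ be the least $t\ge0$ such that
$$|\{x\in Q:|b(x)-z|>t\}|\le\lambda|Q|\quad\text{for some }z\in\mathbb C.$$
This number is finite. By the John--Str\"omberg theorem \cite{St}, if $\omega\le M$ on all subcubes of a cube, then $b$ is integrable on that cube, with mean oscillation at most $CM$. In view of i) and \eqref{shen2}, it suffices to find $\varepsilon>0$ such that $\omega(Q)\le CN$ for every cube with centre $x_Q$ and side $\ell\le\varepsilon\rho(x_Q)$.

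Let $\Lambda$ be large; again $C$ will not depend on it. Put $Q_i=Q+i\Lambda\ell e_j$ for $i=0,1,2$. These cubes lie in $B^*=B(x_Q,3\Lambda\ell)$. Choose $E_i\subset Q_i$, with $|E_i|\ge(1-\lambda)|Q|$, on which $b$ is within $\omega(Q_i)$ of a constant. Let $c_i$ be the mean of $b$ on $E_i$, and set
$$f_i=\frac{|Q|}{|E_i|}\chi_{E_i},\qquad\Omega=\max_i\omega(Q_i)+\max_{i,k}|c_i-c_k|<\infty.$$
Then $0\le f_i\le2$, $\int(b-c_i)f_i=0$, and $|b-c_i|\le2\omega(Q_i)$ on $E_i$.

The kernel of $R_j^0$ is $\gamma_dx_j/|x|^{d+1}$ with $\gamma_d\ne0$. For $i\ne k$, put $\sigma_{ik}=\operatorname{sign}(i-k)|i-k|^{-d}$. If $h$ is bounded and supported in $Q_k$, the mean value theorem gives
\begin{equation}\label{far}
\Big|\frac{\Lambda^d}{\gamma_d}R_j^0h-\frac{\sigma_{ik}}{|Q|}\int h\Big|\le\frac C\Lambda\|h\|_\infty\quad\text{on }Q_i.
\end{equation}
Choose $\varepsilon=\varepsilon(\Lambda)$ small. By Lemma \ref{close} on $B^*$ and Chebyshev's inequality, \eqref{far} then holds with $R_j$ in place of $R_j^0$, outside a subset of $Q_i$ of measure at most $\lambda|Q|/5$.

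Let $\{i,k,l\}=\{0,1,2\}$. We have
\begin{align*}
[b,R_j](f_k-f_l)={}&(b-c_k)R_jf_k-(b-c_l)R_jf_l\\
&-R_j((b-c_k)f_k)+R_j((b-c_l)f_l).
\end{align*}
By \eqref{test} for $(f_k-f_l)/2$, the left side has modulus at most $C_\Lambda N$ outside a set of measure $\lambda|Q|/5$. Apply the version of \eqref{far} for $R_j$ to the four terms on the right. We obtain $G_i\subset Q_i$, with $|G_i|\ge(1-\lambda)|Q|$, on which
$$|\sigma_{ik}(b-c_k)-\sigma_{il}(b-c_l)|\le C_\Lambda N+\frac C\Lambda\big(|b-c_k|+|b-c_l|+\Omega\big).$$
The left side equals $|\sigma_{ik}-\sigma_{il}||b-z_i|$, where
$$z_i=\frac{\sigma_{ik}c_k-\sigma_{il}c_l}{\sigma_{ik}-\sigma_{il}}.$$
Here $|\sigma_{ik}-\sigma_{il}|\ge1/2$, so $z_i$ is within $2\Omega$ of $c_k$ and $c_l$. For large $\Lambda$ it follows that
$$|b-z_i|\le X:=C_\Lambda N+C\Omega/\Lambda\quad\text{on }G_i.$$
Thus $\omega(Q_i)\le X$. Since $G_i$ meets $E_i$, also $|c_i-z_i|\le3X$. For $i=1$ and $i=0$, this gives respectively
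$$|(c_1-c_0)-\tfrac12(c_2-c_0)|\le3X,\qquad|(c_1-c_0)-2^{-d}(c_2-c_0)|\le3X.$$
As $2^{-d}\ne\frac12$, all the differences $|c_i-c_k|$ are at most $CX$. Hence $\Omega\le C_\Lambda N+C\Omega/\Lambda$. Fixing $\Lambda$ large, and then $\varepsilon$, we conclude that $\omega(Q)\le\Omega\le CN$.
\end{proof}

\section{Some applications}

We return to $d\ge1$ and $0\le V\in L^1_{\rm loc}$. The next two theorems answer Questions 1 and 2 of \cite{Ky15} for all such potentials. For $V\in RH_{d/2}$, compare \cite[Theorem 7.2]{Ky15}.

\subsection{The largest subspace}
For $b\in BMO$, let $\mathcal H^1_{L,b}$ be the space of $f\in H^1_L$ with $[b,\M](f)\in L^1$.

\begin{theorem}\label{largest}
For $b\in BMO$ and $f\in H^1_L$, the following are equivalent:

i) $f\in\mathcal H^1_{L,b}$;

ii) $\fS(f,b)\in H^1_L$;

iii) $[b,R_j](f)\in L^1$ for $j=1,\dots,d$;

iv) $[b,T](f)\in L^1$ for every $T\in\K$.

\noindent The quantities $\|[b,\M](f)\|_1$, $\|\fS(f,b)\|_{H^1_L}$ and $\sum_j\|[b,R_j](f)\|_1$ become equivalent after adding $\|b\|_{BMO}\|f\|_{H^1_L}$ to each.
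\end{theorem}

\begin{proof}
By Theorem \ref{thm:dec}, $|[b,T](f)|$ and $|T(\fS(f,b))|$ differ by a function of $L^1$ norm at most $C\|b\|_{BMO}\|f\|_{H^1_L}$. So ii) implies iv), which implies i) and iii) by Proposition \ref{examples}. Taking $T=\M$ shows that i) implies ii). Taking $T=R_j$ and using Theorem \ref{thm:riesz} shows that iii) implies ii). The same steps compare the norms.
\end{proof}

\subsection{Commutators of strong type $(H^1_L,L^1)$}

\begin{theorem}
Let $b\in BMO$, and fix $j$. The following are equivalent:

i) $[b,R_j]$ is bounded from $H^1_L$ into $L^1$;

ii) $[b,T]$ is bounded from $H^1_L$ into $L^1$ for every $T\in\K$;

iii) $\mathcal H^1_{L,b}=H^1_L$;

iv) the following supremum, over all balls $B$ and all $L$-atoms $a$ related to $B$, is finite:
$$N(b)=\sup\int_{r^2}^\infty\Big|\int(b-b_B)\,a\,T_t1\,dx\Big|\frac{dt}t.$$
Moreover, $\|b\|_{BMO}+\|[b,R_j]\|_{H^1_L\to L^1}\approx\|b\|_{BMO}+N(b)$.
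\end{theorem}

\begin{proof}
Assume i). By \eqref{split}, Proposition \ref{examples} and the second inequality of Lemma \ref{local},
$$N(b)\le C(\|b\|_{BMO}+\|[b,R_j]\|_{H^1_L\to L^1}).$$
Assume iv). The first inequality of Lemma \ref{local} and Lemma \ref{para} give
$$\|\fS(a,b)\|_{H^1_L}\le C(\|b\|_{BMO}+N(b))$$
for all $L$-atoms. Since $\fS(\cdot,b):H^1_L\to L^1$ is continuous, we may sum over atoms. So $\fS(\cdot,b)$ is bounded on $H^1_L$, with the same bound, and iii) follows from Theorem \ref{largest}.

If iii) holds, then $\fS(\cdot,b)$ is bounded on $H^1_L$ by Theorem \ref{largest} and the closed graph theorem. Then \eqref{dec} gives ii). Finally, ii) contains i). The two displayed estimates and \eqref{dec} give the equivalence of norms.
\end{proof}

\end{document}
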